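\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Sharp asymptotics for turbulent flame speeds\\ of the viscous G-equation in cellular flows,\\ uniformly in the diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The turbulent flame speed of the viscous G-equation is the eigenvalue $\bar H(P,A,d)$ of a nonlinear cell problem, where $P$ is the direction, $A$ the flow amplitude and $d$ the diffusivity. In the standard cellular flow it is known to stay bounded as $A\to+\infty$ for each fixed $d>0$, and to grow like $A/\log A$ for $d=0$. We find its leading term, with the exact constant, however $d$ varies with $A$. The result holds for every periodic planar cellular flow with nondegenerate critical points. As $A$ and $A/d$ tend to infinity,
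$$
\bar H\sim \frac{\beta(P)}{\int_{\T^2}e^{-\Phi/d}\,dx}\ \ \text{if } Ad\to\infty,
\qquad
\bar H\sim F(P,\nu)\frac{A}{\log A}\ \ \text{if } Ad\to\nu\in[0,\infty).
$$
Here $\Phi$ is an explicit first integral of the flow and $\beta$ is the total variation of a linear boundary layer. The function $F$ is given by an inf-max formula for a nonlinear parabolic operator on the separatrices. The two laws match, and together they give one formula that is uniform in $d$. The nondegeneracy assumption cannot be omitted.
\end{abstract}

\noindent{\bf Key Words}: viscous G-equation, cellular flows, boundary layers, saturation, crossover, uniform asymptotics.

\medskip
\noindent{\bf AMS Subject Classification:} 35B25, 35B27, 76M45, 76M50.

\section{Introduction}

In the G-equation model of premixed combustion \cite{Pet}, the flame is a level set that is carried by the fluid and advances into the fuel at the laminar speed. We take this speed to be $1$. With a diffusivity $d>0$ and a periodic incompressible flow $AV(x)$, the model reads
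$$
G_t-d\Delta G+|DG|+AV(x)\cdot DG=0 .
$$
A front with mean normal $P$ travels at the speed $\bar H(P,A,d)$. This is the unique constant for which the cell problem
\be\label{cell}
-d\Delta G+|DG|+AV(x)\cdot DG=\bar H(P,A,d),\qquad G-P\cdot x\ \text{ periodic},
\ee
has a $C^2$ solution.

The dependence of $\bar H$ on $A$ has been studied mostly for the cellular flow
\be\label{model}
V=\nabla^\perp H,\qquad H=\sin 2\pi x_1\,\sin 2\pi x_2 .
\ee
Nolen, Xin and Yu \cite{NXY} proved $\bar H\le C\sqrt{\log A}$ for large $d$. Liu, Xin and Yu \cite{LXY0} extended this bound to every $d>0$, and in the journal version \cite{LXY} they improved it to $\bar H\le C(d)$. See also the survey \cite{XYR}. For $d=0$ the behavior is quite different. Xin and Yu \cite{XY} proved a sharp law which, in our normalization, is
\be\label{inviscid}
\bar H(P,A,0)\sim\pi^2(|P_1|+|P_2|)\,A/\log A .
\ee

These results leave out the situation met in computations, where $A$ is large and $d$ is small but positive. We ask how much diffusion it takes to destroy (\ref{inviscid}), and what exactly the speed is during and after the transition. We answer both questions for all cellular flows with nondegenerate critical points. The deciding parameter is the product $Ad$.

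In section 2 we treat the range $Ad\to\infty$, $A/d\to\infty$, with no condition on the rates. We prove the saturation law
\be\label{law1}
\bar H(P,A,d)\sim\frac{\beta(P)}{Z(d)},\qquad Z(d)=\int_{\T^2}e^{-\Phi/d}\,dx .
\ee
The norm $\beta$ and the first integral $\Phi$ depend only on $V$. As $d\to0$ one has $Z(d)\sim c_H\,d|\log d|$ with an explicit constant, equal to $16/\pi^2$ for (\ref{model}). The proof writes $\bar H$ as a maximum over invariant densities of controlled diffusions. The front gains its speed in a layer of width $\sqrt{d/A}$ around the separatrices. The best density behaves like $e^{-\Phi/d}/Z(d)$, so it varies on the scale $d$. These two widths separate exactly when $Ad\to\infty$.

In section 3 we let $Ad\to\nu\in[0,\infty)$. The laminar term now acts at leading order inside the layer, and we obtain the crossover law
\be\label{law2}
\bar H(P,A,d)\sim F(P,\nu)\,A/\log A .
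\ee
In section 4 we show that $F$ is positive, continuous and nonincreasing in $\nu$, and we find its behavior at $\nu=0$ and $\nu=\infty$. This leads to our main result, Theorem \ref{main}: as $A\to\infty$ and $A/d\to\infty$,
\be\label{law3}
\bar H(P,A,d)=(1+o(1))\,\frac{c_H(1+Ad)\,F(P,Ad)}{Z(d+1/A)} .
\ee
We also give a smooth degenerate cellular flow whose speed is unbounded at fixed $d$. Section 5 has the conclusions. The appendix, section 6, proves the estimates that we need for the linear advection-diffusion equation.

Several ideas come from earlier work. The comparison of $\bar H$ with the $L^1$ norm of the gradient of the linear corrector is due to \cite{NXY,LXY0,LXY}. The linear boundary layer problem was introduced by Childress \cite{Ch} and solved for (\ref{model}) by Soward \cite{So}. Its rigorous theory is in \cite{FP,Ko,NPR}, and Lemma \ref{decay} is a variant of an estimate in \cite{NPR}. Averaging over streamlines follows Freidlin and Wentzell \cite{FW}. The use of invariant densities is standard in ergodic control \cite{Be}. For KPP fronts, a comparable division into regimes was found by formal asymptotics in \cite{TV}.

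\section{Saturation Law in Cellular Flows}

Let $H\in C^\infty(\T^2)$ and $V=\nabla^\perp H$. We assume throughout that the flow is {\it cellular and nondegenerate}. This means that all critical points of $H$ are nondegenerate, and that $\{H=0\}$ has a component $\Gamma$ whose complement consists of open discs $C_i$, the cells. No symmetry is required, and a cell may contain further saddles. We fix $P\ne0$ and write
$$
\lambda=\bar H(P,A,d),\qquad \epsilon=\delta^2=d/A,\qquad L=-\epsilon\Delta+V\cdot D .
$$
Positive constants $c,C$ do not depend on $A$ or $d$. We fix an even smooth cutoff $\chi$, equal to $1$ on $[-1,1]$, supported in $[-2,2]$ and nonincreasing on $[0,\infty)$.

The set $\Gamma$ is a graph whose vertices are saddles. We orient its edges by $V$. On an edge $e$, let $s\in[0,\ell_e]$ be arclength and let $\sigma(s)=|V|$. Let $\mu_e$ be the value of $|\det D^2H|^{1/2}$ at the initial vertex of $e$. Summing over the edges of a cell $C_i$, we set
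$$
\ell_i=\sum_e\ell_e,\qquad a_i=\sum_e\int_0^{\ell_e}\sigma\,ds,\qquad \tau_i=\sum_e\frac1{\mu_e}.
$$

Each closed streamline bounds a disc. Let $n$ be its inner normal, and let $\bar v$ be the arclength average of $|V|$ on it. The level curves in a cell are parametrized by a tree. Hence there is a unique Lipschitz function $\Phi$ with
$$
\Phi=0\ \text{ on }\Gamma,\qquad D\Phi=\frac{|V|}{\bar v}\,n\ \text{ on every closed streamline}.
$$
Define $Z=Z(d)$ by (\ref{law1}). Near $\partial C_i$ we have $\Phi\sim\ell_i|H|/a_i$, and the period of the flow is $\tau_i\log(1/|H|)+O(1)$. The coarea formula gives
\be\label{Z}
Z(d)\sim c_H\,d|\log d|\quad\text{as }d\to0,\qquad c_H=\sum_i\frac{\tau_ia_i}{\ell_i}.
\ee
For (\ref{model}) there are four cells with $\ell_i=2$, $a_i=8$ and $\tau_i=\pi^{-2}$.

Next lift $\Gamma$ and the cells to $\R^2$. To each edge attach a strip $[0,\ell_e]\times\R$ with coordinates $(s,h)$. The variable $h$ is a stretched value of $H$, so the halves $h>0$ and $h<0$ belong to the two cells adjacent to $e$. The half strips of one cell, glued end to end, form a half cylinder. A {\it profile of slope $P$} is a family of functions $\varphi_e$ on the strips such that $\varphi_{e+k}=\varphi_e+P\cdot k$ for $k\in\mathbb Z^2$, and
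\be\label{junction}
\varphi_{e'}(0,h)=\varphi_e(\ell_e,h)
\ee
whenever $e'$ follows $e$ on the boundary of a cell and $h$ lies on the side of that cell.

By Lemma \ref{childress} there is a profile $\Theta$ of slope $P$, bounded on each strip, which solves $\Theta_s=\sigma\Theta_{hh}$. It is unique up to a constant. Summing over the edges in $\T^2$, put
\be\label{beta}
\beta(P)=\sum_e\int_0^{\ell_e}\!\!\int_\R|\partial_h\Theta_e|\,dh\,ds .
\ee
This is a norm. Indeed $\Theta_h$ is linear in $P$, and $\Theta_h\equiv0$ forces $\Theta$ to be constant and $P=0$.

\begin{theo}\label{sat}
If $A/d\to\infty$ and $Ad\to\infty$, then $Z(d)\,\bar H(P,A,d)\to\beta(P)$.
\end{theo}

We first set up coordinates. Near each vertex the Morse lemma gives coordinates $(y,z)$ in which
$$
H=yz,\qquad V=j(y,z)\,(y\partial_y-z\partial_z),\qquad j(0)=\mu=|\det D^2H|^{1/2}.
$$
The two outgoing edges lie on the $y$-axis and the two incoming edges on the $z$-axis. Let $Q_r$ be the union of the squares $\{|y|,|z|<r\}$.

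Fix a small $h_0>0$, and let $U$ be the component of $\{|H|<h_0\}$ containing $\Gamma$. Sets such as $\{|H|\le b\}$ always mean subsets of $U$. Cut $U$ along the diagonals $|y|=|z|$ into one piece for each edge. Extend $s$ to this piece by a smooth projection onto the edge, which in the charts is the coordinate projection. Then $(s,H)$ are coordinates on the piece, the functions $V\cdot Ds$, $|DH|$ and $\sigma$ are comparable, and
\be\label{coord}
V\cdot Ds=\sigma+O(|H|^{1/2}),\qquad |DH|=\sigma+O(|H|^{1/2}),\qquad dx=\frac{ds\,dH}{V\cdot Ds}.
\ee

Call a profile {\it regular} if it is smooth on the closed strips and has these three properties:
\begin{itemize}
\item it does not depend on $s$ near the ends of the strips;
\item its end values are constant near $h=0$;
\item for some $N$, it is constant on the part $|h|\ge N$ of each half cylinder.
\end{itemize}
Its lift is $\varphi^\eta(x)=\varphi(s,H/\eta)$, continued by constants into the cells. The lift is smooth once $\sqrt{N\eta}$ is small compared with the end zones in the first property, and $\varphi^\eta-P\cdot x$ is periodic. Let $\|\varphi\|$ bound the first and second derivatives of $\varphi$. If $\epsilon\le C\eta^2$, then in $\{|H|\le N\eta\}$
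\be\label{lift}
D\varphi^\eta=\frac{\varphi_h}{\eta}DH+O(\|\varphi\|),\qquad
L\varphi^\eta=\sigma\Big(\varphi_s-\frac{\epsilon}{\eta^2}\sigma\varphi_{hh}\Big)+O\big(\|\varphi\|\sqrt{N\eta}\big).
\ee
Both expressions vanish elsewhere.

Let $T$ solve $LT=0$ with $T-P\cdot x$ periodic. Put
$$
\Omega=\{|H|\le\delta|\log\delta|^3\},\qquad Y=\delta^{-1}\Theta_h(s,H/\delta)\,DH .
$$
We show in the appendix that for small $\delta$
\be\label{linear}
\|DT-Y\|_{L^2(\Omega)}\le C\delta^{-\frac12+\frac1{20}},\qquad \|DT\|_{L^2(\T^2\setminus\Omega)}\le C\delta^4,
\ee
and that
\be\label{omega}
|\Theta_h|\le C\omega,\qquad \omega(s,h)=e^{-c|h|}+s^{-1}e^{-ch^2/s^2}.
\ee

A {\it control} is a measurable periodic vector field $\alpha$ with $|\alpha|\le1$. Let $L_\alpha=L+A^{-1}\alpha\cdot D$. By the Fredholm alternative and the maximum principle, there is a unique positive $\rho\in C(\T^2)\cap H^1(\T^2)$ with
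\be\label{rho}
d\Delta\rho+AV\cdot D\rho+\mathrm{div}(\alpha\rho)=0,\qquad\int_{\T^2}\rho\,dx=1 .
\ee
Thus $\int\rho L_\alpha\psi=0$ for periodic $\psi$. Hence $\int\rho L_\alpha\Psi$ has the same value for all $\Psi$ with $\Psi-P\cdot x$ periodic. Now $AL_\alpha G\le\lambda$, with equality when $\alpha\cdot DG=|DG|$. So for each such $\Psi$,
\be\label{dual}
\lambda=\max_\alpha A\int_{\T^2}\rho\,L_\alpha\Psi\,dx=\max_\alpha\int_{\T^2}\rho\,\alpha\cdot DT\,dx .
\ee
Multiplying (\ref{rho}) by $\rho$ and using Nash's inequality $\|\rho\|_{L^2}^2\le C\|\rho\|_{L^1}\|\rho\|_{H^1}$, we get
\be\label{nash}
d\|D\rho\|_{L^2}\le\|\rho\|_{L^2}\le C(1+1/d).
\ee

Below, the control may depend on $(A,d)$. The first lemma expresses that no control can shorten the passage near a saddle to leading order. It is used again in section 3.

\begin{lem}\label{time}
Let $\eta\to0$ with $\epsilon\le C\eta^2$ and $1/A\le C\eta$, and put $b=\eta|\log\eta|^2$. Let $w_e\ge0$ be continuous on $[0,\ell_e]$ with $\int w_e\,ds=1/\mu_e$. Then for any controls
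$$
\limsup\ |\log\eta|\int_{\{|H|\le b\}}\rho\,\sigma w\,dx\le1 .
$$
If in addition $\rho\le Ce^{-c\Phi/\eta}/(\eta|\log\eta|)$, the limit exists and equals $1$.
\end{lem}

\pf We may take $w$ smooth, because the case of constant $w_e$ controls the error of a uniform approximation. Cut $w_e$ off within distance $\eta^{1/4}$ of the ends, and rescale it to keep its integral. The result $\tilde w$ satisfies $\sigma|\tilde w-w|\le C\eta^{1/4}$.

Fix a small $R$. In each chart put $\zeta=\chi(y/R)\chi(z/R)$ and $q=(z^2+b^2)^{1/2}$. On an outgoing edge let $w^0=-\mu^{-1}\partial_s\chi(y/R)$, so that $\int w^0_e\,ds=1/\mu_e$. The function
$$
\psi=\sum_{\rm vertices}\frac{\zeta}{\mu}\log\frac Rq+|\log b|\int_0^s(w^0-\tilde w)
$$
is smooth on $\{|H|\le2b\}$. In this set, $\log(R/q)=|\log b|+O_R(1)$ where $R\le|y|\le2R$, and $\log(R/q)=O(1)$ where $R\le|z|\le2R$. Therefore
$$
V\cdot D\psi=\zeta\,\frac j\mu\,\frac{z^2}{q^2}-|\log b|\,\sigma w+O_R(\sigma)+o(1).
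$$
The derivatives of $\chi(H/b)\psi$ of order $k=1,2$ are $O(b^{-k}|\log b|)$. By the choice of $b$,
$$
L_\alpha\big(\chi(H/b)\psi\big)=\chi(H/b)\,V\cdot D\psi+o(1).
$$
Integrating against $\rho$, and writing $\hat\rho=\rho\chi(H/b)$, we obtain
$$
|\log b|\int\hat\rho\,\sigma w=\int\hat\rho\,\zeta\,\frac j\mu\,\frac{z^2}{q^2}+O_R\Big(\int\hat\rho\,\sigma\Big)+o(1).
$$
The first term on the right is at most $1+CR$. Taking constant $w_e$ shows that $\int\hat\rho\,\sigma\to0$. Since $|\log b|\sim|\log\eta|$, the first claim follows as $R\to0$.

Assume the additional bound. Then the $\rho$-mass is $O(\eta)$ outside $\{|H|\le b\}$, and $O_R(1/|\log\eta|)$ outside $Q_R$. In $Q_R\cap\{|z|\le b/R\}$ it is at most
$$
\frac C{\eta|\log\eta|}\int_0^{b/R}\min(1,\eta/z)\,dz\to0 .
$$
So the first term on the right is at least $1-CR-o(1)$. \qed

For the rest of this section we follow a sequence along which
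$$
\delta\to0,\qquad \kappa:=(Ad)^{-1/2}=\frac\delta d=\frac1{A\delta}\to0,\qquad d\to d_0\in[0,\infty].
$$
The estimates hold far enough along the sequence, with constants independent of the controls. For $0\le h<h_0$ let
$$
m_i(h)=\oint_{\{|H|=h\}\cap\bar C_i}\rho\,|DH| ,
$$
where the integral is taken with respect to arclength. The next lemma bounds these averages.

\begin{lem}\label{flux}
We have $Zm_i(h)\le C(1+h/d)$ and $Z\sup_{h\le\delta}|m_i(h)-m_i(0)|\to0$.
\end{lem}

\pf If $d_0>0$, then $\rho$ is bounded in $H^1$ by (\ref{nash}). Both claims follow from the divergence theorem applied to $\rho DH$.

Let $d_0=0$. Put $M_i(h)=d|\log d|\,m_i(hd)$. Let $\pi_i$ be the image of $|\log d|\,\rho\,\sigma\,dx$ on the half cylinder of $C_i$ under $x\mapsto(s,|H|/d)$. Test (\ref{rho}) with $f_1(|H|/d)$ in $C_i$, continued by constants, where $f_1'=f\in C_c^\infty(0,h_0/d)$. This gives
\be\label{ode}
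\int f'M_i\,dh=|\log d|\int_{C_i\cap U}\rho\,f(|H|/d)\,\big(\alpha\cdot D|H|-d\Delta|H|\big)\,dx .
\ee
Hence
\be\label{var}
|M_i(h_2)-M_i(h_1)|\le C\pi_i\{h_1\le h\le h_2\}+Cd|\log d| .
\ee
Lemma \ref{time} applies with $\eta=d$, and shows that $\pi_i\{h\le|\log d|^2\}\le C$. Also $\int_0^1M_i\le C\pi_i\{h\le1\}$. So $M_i\le C$ for $h\le|\log d|^2$. For larger $h$, (\ref{var}) gives $M_i\le C|\log d|$. With (\ref{Z}) this proves the first claim.

Now use Lemma \ref{time} with $w\ge c/r$ on $\{\sigma\le r\}$. It gives
$$
\limsup\pi_i\{\sigma\le r,\ h\le|\log d|^2\}\le Cr .
$$
For fixed $h_1<h_2$, the bound on $M_i$ gives $\pi_i\{\sigma\ge r,\ h_1\le h\le h_2\}\le C(h_2-h_1)/r$. Therefore
$$
\limsup\pi_i\{h_1\le h\le h_2\}\le C\sqrt{h_2-h_1}.
$$
By (\ref{var}), every subsequence of $M_i$ has a further subsequence converging locally uniformly on $[0,\infty)$ to a continuous function. Since $\delta/d\to0$, the second claim follows. \qed

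We next show that the saddles contribute little to (\ref{dual}). The weights used here allow $Ad$ to grow arbitrarily slowly.

\begin{lem}\label{corner}
For each small $r>0$:

\smallskip
(i) $Z\rho\le C_r(1+|H|/d)$ in $\{|H|\le h_0/2\}\setminus Q_r$;

\smallskip
(ii) $\|Z\rho\|_{L^2(\Omega)}\le C\delta^{\frac12-\frac1{30}}$;

\smallskip
(iii) $\displaystyle\frac1\delta\int_{Q_r}Z\rho\,\sigma\,\omega(s,H/\delta)\,dx\le Cr^{1/4}$.
\end{lem}

\pf {\bf Step 1.} Let $x_0$ be a point of the set in (i). Let $\dot X=-V(X)$ and $X(0)=x_0$. The function $u(t,\xi)=\rho(X(t)+\delta\xi)$ solves
$$
u_t=\Delta u+\mathrm{div}(Bu),\qquad B=\frac{V(X+\delta\xi)-V(X)}\delta+\kappa\alpha ,
$$
and $B$ is bounded for $|\xi|<1$. The local boundedness theorem for such equations \cite{AS}, in its $L^1$ form, gives
$$
u(0,0)\le C(t_0,\|B\|_\infty)\int_{-t_0}^0\int_{|\xi|<1}u\,d\xi\,dt .
$$
Choose $t_0=t_0(r)$ small. The balls $B_\delta(X(t))$ then avoid $Q_{r/2}$, lie in $\{|H-H(x_0)|\le C\delta\}$, and cover each point for a time at most $C_r\delta$. So
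$$
\rho(x_0)\le \frac{C_r}{\delta}\int_{\{|H-H(x_0)|\le C\delta\}}\rho\,|DH|^2dx ,
$$
and (i) follows from Lemma \ref{flux}.

\medskip
{\bf Step 2.} In a chart let $q=(z^2+K^2\delta^2)^{1/2}$. For $0<|\gamma|\le1$,
$$
-\frac{Lq^\gamma}{\gamma q^\gamma}=j\frac{z^2}{q^2}+\delta^2|Dz|^2\Big(\frac1{q^2}+(\gamma-2)\frac{z^2}{q^4}\Big)+O(\delta).
$$
Fix $K\ge1$ with $3|Dz|^2/K^2\le j/2$. The right side is then at least $c(z^2+\delta^2)/q^2-C\delta$, which is bounded below by a positive constant.

Let $\phi=(1+H^2/\delta^2)^{-2}$ and $\psi=q^\gamma\phi$. In $Q_{2R}$ we have
$$
L\psi=\phi\,Lq^\gamma+O(R+\delta)\psi,\qquad A^{-1}|D\psi|\le C\kappa\psi .
$$
We use only $\gamma=1/2$ and $\gamma=-1/20$. Since $\kappa\to0$, we can fix $R$ so small that
\be\label{weight}
-\mathrm{sgn}(\gamma)\,L\psi\ge c\psi+2A^{-1}|D\psi|+\kappa^2\psi\quad\text{in }Q_{2R}.
\ee
Replace $\psi$ by $\tilde\psi=\chi(y/R)\chi(z/R)\psi$. This adds errors $O(\psi)$ supported in $Q_{2R}\setminus Q_R$. By (i), the integrals of $Z\rho\phi$ and $(Z\rho)^2\phi$ over that set are $O(\delta)$.

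For $\gamma=1/2$ we use $\int\rho L_\alpha\tilde\psi=0$. For $\gamma=-1/20$ we test (\ref{rho}) with $2\rho\tilde\psi$, which gives
$$
\int\rho^2\Big(L\tilde\psi+\frac2A\alpha\cdot D\tilde\psi\Big)
=-2\epsilon\int\tilde\psi|D\rho|^2-\frac2A\int\tilde\psi\rho\,\alpha\cdot D\rho\le\frac{\kappa^2}2\int\rho^2\tilde\psi .
$$
With (\ref{weight}) we conclude that
\be\label{two}
\int_{Q_R}Z\rho\,q^{1/2}\phi\,dx\le C\delta,\qquad
\int_{Q_R}(Z\rho)^2(\delta/q)^{1/20}\phi\,dx\le C\delta .
\ee
The second bound and (i) give $\|Z\rho\|_{L^2(\Omega)}\le C\delta^{\frac12-\frac1{40}}|\log\delta|^6$. This proves (ii).

\medskip
{\bf Step 3.} Let $r\le R$. In the part $|z|\ge|y|$ of $Q_r$, $s$ is close to $\ell_e$. There $\sigma\omega\le Cr^{1/2}q^{1/2}\phi$, and the first bound in (\ref{two}) applies.

In the part $|y|\ge|z|$ we have $q/\delta\le C(1+|h|)/s$, where $h=H/\delta$. By the second bound in (\ref{two}) and Cauchy's inequality, this part contributes at most
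$$
C\Big(\int_0^{Cr}\!\!\int_\R\sigma\,\omega^2\Big(\frac{1+|h|}s\Big)^{1/20}(1+h^2)^2\,dh\,ds\Big)^{1/2}
\le C\Big(\int_0^{Cr}s^{-1/20}ds\Big)^{1/2}.
$$
This proves (iii). \qed

The last lemma shows that the density is asymptotically constant in the layer of width $\delta$.

\begin{lem}\label{const}
Along a subsequence there is $c_*\ge0$ such that
$$
Zm_i(0)\to c_*a_i\ \text{ for every }i,\qquad Z\int_{\T^2}\rho|DT|\,dx\to c_*\beta(P).
$$
If $b/\delta\to\infty$, the part of the last integral outside $\{|H|\le b\}\setminus Q_r$ has upper limit at most $Cr^{1/4}$.
\end{lem}

\pf Regard $Z\rho$ as a function of $(s,h)=(s,H/\delta)$. By Lemma \ref{corner}(i), a subsequence converges weak-$*$ on compact subsets of the open strips to some $p\ge0$. Since $|H|/d=\kappa|h|$, the limit is bounded on $[r,\ell_e-r]\times\R$ for each $r>0$. By (iii) it is locally integrable up to the ends.

Let $\varphi$ be a regular profile of slope $0$ that vanishes for large $|h|$. By (\ref{lift}),
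$$
L_\alpha\varphi^\delta=\sigma(\varphi_s-\sigma\varphi_{hh})+O(\kappa\sigma)+O(\sqrt\delta).
$$
Integrate against $Z\rho/\delta$. The last error is negligible by (ii), and the saddles are controlled by (iii). In the variable $\theta=\int_0^s\sigma$ we obtain
\be\label{weakp}
\sum_e\iint p\,(\varphi_\theta-\varphi_{hh})\,d\theta\,dh=0 .
\ee
A test function on an open half cylinder can be approximated by ones that do not depend on $\theta$ near the vertices, with $\varphi_\theta$ and $\varphi_{hh}$ converging boundedly a.e. Thus $p_\theta+p_{hh}=0$ on each open strip and each open half cylinder, and $p$ is smooth there.

By Widder's theorem \cite{Wi}, a nonnegative solution of the heat equation in a strip is the heat evolution of a nonnegative measure. So $p_e$ evolves, toward decreasing $s$, from a measure at $s=\ell_e$. It is bounded at the middle of the edge, so $p_e(0,\cdot)$ is bounded. Away from $h=0$, the measure at $s=\ell_e$ agrees with the bounded functions $p_{e'}(0,\cdot)$ on the following edges.

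To exclude an atom at $h=0$, take $\varphi$ in (\ref{weakp}) to be $\chi(h/t)$ times a cutoff in $s$ equal to $1$ near one vertex. The integrals of $\chi(h/t)$ against the two incoming measures then add up to its integrals against the two outgoing functions. These are $O(t)$, so there is no atom. Hence $p$ is a bounded profile of slope $0$ solving the heat equation for the reversed flow. By Lemma \ref{childress} it is a constant $c_*$.

It follows that
$$
Z\int_0^1m_i(\delta h)\,dh=\frac1\delta\int_{C_i\cap\{|H|\le\delta\}}Z\rho\,|DH|^2dx\to c_*a_i ,
$$
and Lemma \ref{flux} gives the first limit.

By (\ref{linear}) and (ii), $Z\int_\Omega\rho|DT-Y|\to0$. By (\ref{linear}) and (\ref{nash}), $\int_{\T^2\setminus\Omega}\rho|DT|\le C\delta^3$. So we may replace $DT$ by $Y1_\Omega$. Outside $Q_r$, (i) and (\ref{omega}) bound $Z\rho|Y|\,dx$ by $C_r(1+|h|)e^{-c|h|}ds\,dh$, and we can pass to the limit using (\ref{coord}). Inside $Q_r$ we use (iii). This proves the remaining claims. \qed

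\noindent{\bf Proof of Theorem \ref{sat}}: Let $b=\sqrt{\delta\min(d,1)}$, so that $\delta\ll b\ll\min(d,1)$. By (\ref{dual}) and Lemma \ref{const}, two facts suffice:
\begin{itemize}
\item $c_*\le1$ for all controls;
\item for each small $r$, there are controls with $\alpha\cdot DT=|DT|$ in $\{|H|\le b\}\setminus Q_r$ and $c_*\ge1-Cr$.
\end{itemize}

{\bf Case 1: $d_0>0$.} By (\ref{nash}), a subsequence of $\rho$ converges weakly in $H^1$ to some $\rho_*$. Dividing (\ref{rho}) by $A$ gives $V\cdot D\rho_*=0$. So on each annulus of closed streamlines, $\rho_*$ is a function of $\Phi$.

Let $\psi$ be a smooth function of $\Phi$ that varies only in a compact part of such an annulus. Then $d\int D\rho\cdot D\psi=-\int\rho\,\alpha\cdot D\psi$. The average of $|D\Phi|$ on each streamline is $1$. Passing to the limit and using the coarea formula, we get
$$
|\partial_\Phi\rho_*|\le\rho_*/d_0 .
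$$
Thus $\rho_*$ has limits at the ends of each annulus. The limits on the two sides of a separatrix agree, because $\rho_*\in H^1$. Hence $\rho_*$ has a single value $\rho_\Gamma$ on $\Gamma$, and $\rho_*\ge\rho_\Gamma e^{-\Phi/d_0}$. Integration gives $c_*=Z(d_0)\rho_\Gamma\le1$, where $Z(\infty)=1$.

Now take $\alpha\cdot DT=|DT|$ in $\{|H|\le b\}$ and $\alpha=n$ elsewhere. Then $\partial_\Phi\rho_*=-\rho_*/d_0$, so $c_*=1$.

\medskip
{\bf Case 2: $d_0=0$.} We use the notation from the proof of Lemma \ref{flux}. Along a subsequence, $M_i\to M_i^*$ locally uniformly and $\pi_i\to\pi_i^*$ weakly on bounded sets. The measure $\pi_i^*$ gives no mass to $\{h=0\}$ or to $\{\sigma=0\}$. By (\ref{Z}), $M_i^*(0)=c_*a_i/c_H$.

Let $\varphi$ be a regular profile of slope $0$, compactly supported in the open half cylinder of $C_i$. By (\ref{lift}),
$$
0=|\log d|\int\rho L_\alpha\varphi^d\,dx=\int\varphi_s\,d\pi_i+O(\kappa^2)+o(1).
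$$
So $\pi_i^*$ is invariant under translations in $s$. Also $\int f(h)\sigma\,d\pi_i^*=\int fM_i^*\,dh$ for test functions $f$. Therefore $\pi_i^*=a_i^{-1}M_i^*(h)\,ds\,dh$. Now (\ref{ode}) and Lemma \ref{time} give
\be\label{outer}
|(M_i^*)'|\le\frac{\ell_i}{a_i}M_i^*,\qquad \sum_i\frac{\tau_i}{a_i}\int_0^\infty M_i^*\,dh\le1 .
\ee
The first inequality implies $\int M_i^*\ge M_i^*(0)a_i/\ell_i$. The second then gives $c_*\le1$.

For the other direction, put $\mathcal B=\{|H|\le d/r\}\setminus Q_r$ and $c_0=1/\|D\Phi\|_\infty$. Choose
$$
\alpha\cdot DT=|DT|\ \text{ in }\mathcal B\cap\{|H|\le b\},\qquad \alpha=n\ \text{ in the rest of }\mathcal B,\qquad \alpha=c_0D\Phi\ \text{ outside }\mathcal B .
$$
Outside $\mathcal B$, the function $u=\rho e^{c_0\Phi/d}$ solves
$$
d\,\mathrm{div}(e^{-c_0\Phi/d}Du)+Ae^{-c_0\Phi/d}\,V\cdot Du=0 .
$$
The maximum principle and Lemma \ref{corner}(i) give $Z\rho\le C_re^{-c_0\Phi/d}$ on $\T^2$. So $\pi_i\le C_re^{-ch}ds\,dh$, and by Lemma \ref{time} the second inequality in (\ref{outer}) is an equality. Since $b/d\to0$, (\ref{ode}) gives
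$$
(M_i^*)'\le-\frac{\ell_i-Cr}{a_i}M_i^*\ \text{ for }0<h<1/r,\qquad (M_i^*)'\le-cM_i^*\ \text{ for }h>1/r .
$$
Hence $\int M_i^*\le(1+Cr)M_i^*(0)a_i/\ell_i$, and $1\le(1+Cr)c_*$. \qed

\section{Crossover Law in Cellular Flows}

When $Ad$ stays bounded, the layer has width $\eta=1/A$ and its equation is nonlinear. For $\nu\ge0$ define
$$
\N_\nu\varphi=\varphi_s-\nu\sigma(s)\varphi_{hh}+|\varphi_h|
$$
and
\be\label{F}
F(P,\nu)=\inf_\varphi\ \max_e\ \mu_e\int_0^{\ell_e}\max_{h\in\R}\,\N_\nu\varphi_e(s,h)\,ds .
\ee
The infimum is taken over regular profiles of slope $P$. The inner maximum is nonnegative, because $\varphi$ is constant for large $|h|$.

\begin{theo}\label{cross}
If $A\to\infty$ and $Ad\to\nu\in[0,\infty)$, then
$$
\frac{\log A}{A}\,\bar H(P,A,d)\to F(P,\nu).
$$
\end{theo}

The upper bound will follow quickly from Lemma \ref{time}. For the lower bound we pass to the limit in $G$ and turn the limit into a competitor in (\ref{F}). The limit satisfies the junction inequality
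\be\label{jump}
g_{e'}(0,h)\le g_e(\ell_e,h)+F_*/\mu_{e'}
\ee
for $e,e',h$ as in (\ref{junction}). The last term accounts for the time spent at the saddle.

\begin{lem}\label{limit}
Suppose that $A\to\infty$, $Ad\to\nu$ and $\lambda\log A/A\to F_*<\infty$. Then there are distributions $g_e$ and nonnegative measures $\mathfrak m_e$ on the open strips such that $g_{e+k}=g_e+P\cdot k$ and
\be\label{geq}
g_s-\nu\sigma g_{hh}=-\mathfrak m,\qquad |g_h|\le\mathfrak m,\qquad \sup_{t\in\R}\ \mathfrak m_e\{|h-t|<1\}<\infty .
\ee
The traces of $g$ at the ends satisfy (\ref{jump}) as distributions on the open half lines.
\end{lem}

\pf Fix $t$. Let $\psi=e^{-c|AH-t|}$ in $U$, continued by constants, with $c$ so small that $d|D\psi|\le\psi/2$. Since the closed streamlines are contractible, $\int\psi V\cdot DG=0$. Multiplying (\ref{cell}) by $\psi$ gives, for large $A$,
\be\label{BV}
\frac12\int_{\T^2}\psi|DG|\,dx\le\lambda\int_{\T^2}\psi\,dx\le C\lambda\frac{\log A}A\le C,
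\ee
with $C$ independent of $t$. Let $\mathfrak m$ be a weak limit of the image of $|DG|\,dx$ under $x\mapsto(s,AH)$. Write $G=g^A(s,AH)$. Then $|g^A_h|\,ds\,dh\le C|DG|\,dx$.

Let $f$ be a test function on an open strip, or a test function on an open half cylinder that does not depend on $s$ near the vertices. Multiply (\ref{cell}) by its lift $f^\eta$, where $\eta=1/A$. By (\ref{coord}),
\be\label{weakG}
-\iint g^Af_s\,ds\,dh+d\int DG\cdot Df^\eta\,dx+\int f^\eta|DG|\,dx=\lambda\int f^\eta\,dx .
\ee
Here $d\,Df^\eta=Ad\,f_hDH+O(d)$. At a fixed level $h\ne0$, the flow passes a saddle in time $\mu^{-1}\log A+O(1)$. So the right side tends to $F_*\sum_v\mu_v^{-1}\int f(v,h)\,dh$, where $v$ runs over the vertices of the cell.

All terms in (\ref{weakG}) other than the first are bounded, so the first is bounded too. Thus $g^A_s$ and $g^A_h$ are bounded as distributions on each open strip, and so is $g_e^A-c_e^A$ for suitable constants $c^A_e$. Taking $f$ supported across a vertex shows that $c_e^A-c_{e'}^A$ is bounded. After subtracting one constant from $G$, a subsequence of $g^A$ converges to some $g$ on all strips.

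We have
$$
DG\,dx=\frac{g_h^A\,DH+\eta\,g_s^A\,Ds}{V\cdot Ds}\,ds\,dh\ \longrightarrow\ g_h\,\frac{DH}{|DH|}
$$
as distributions. This gives $|g_h|\le\mathfrak m$. The rest of (\ref{geq}) follows from (\ref{weakG}) and (\ref{BV}).

By (\ref{geq}), $s\mapsto\langle g(s),f\rangle$ has bounded variation for each $f\in C_c^\infty(\R)$. So the traces exist. Finally, use $f(h)\chi(s'/r)\ge0$ in (\ref{weakG}), where $s'$ is the distance to a vertex along the cell boundary. The third term is nonnegative, and the second is $O(r)+o(1)$. Sending $A\to\infty$ and then $r\to0$ gives (\ref{jump}). \qed

Call a family $g$ with $g_{e+k}=g_e+P\cdot k$ an {\it $F_*$-subsolution} if:
\begin{itemize}
\item each $g_e$ is locally bounded on the closed strip, Lipschitz in $h$ uniformly in $s$, and continuous at $s=0$ and $s=\ell_e$;
\item $\N_\nu g_e\le0$ as distributions;
\item (\ref{jump}) holds.
\end{itemize}
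The family in Lemma \ref{limit} need not have the first property. Its initial values come from two different edges and may jump at $h=0$. The next lemma removes the jump at an arbitrarily small cost.

\begin{lem}\label{repair}
Under the assumptions of Lemma \ref{limit}, there is an $F'$-subsolution for every $F'>F_*$.
\end{lem}

\pf Let $g^b$ be the mollification of $g$ in $h$, with a nonnegative kernel supported in $[-b,b]$. By (\ref{geq}), $g^b$ has bounded variation in $s$, each of its $h$-derivatives is bounded, and $\N_\nu g^b\le0$. It satisfies (\ref{jump}) for $|h|>b$.

Suppose first that $\nu=0$. Then $g^b_e(\ell_e,h)\le g_e^b(0,h')$ whenever $|h-h'|\le\ell_e$. Take $4b\le\min_e\ell_e$. The constants $u_e=\min_{|h|\le2b}g_e^b(0,h)$ satisfy
$$
u_{e'}\le g^b_{e'}(0,\pm2b)\le g_e^b(\ell_e,\pm2b)+F_*/\mu_{e'}\le u_e+F_*/\mu_{e'} ,
$$
where the sign is that of the common cell. So they form an $F_*$-subsolution. From now on $\nu>0$, and constants do not depend on $b$.

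\medskip
{\bf Step 1.} We show that $g^b_e(0,h)\le C$ for $|h|\le b$. Fix $f_0\in C_c^\infty(-1,1)$ with $f_0\ge0$ and integral $1$. By (\ref{geq}), $\langle g^b(s),f_0\rangle$ and $\iint|g_h^b|(1+h^2)^{-1}$ are bounded. So there is $s_0\in(\ell_e/3,2\ell_e/3)$ at which $g_e^b$ is continuous in $s$ and
\be\label{mid}
|g_e^b(s_0,h)|\le C(1+h^2).
\ee
Comparison with the heat equation gives $g_e^b(\ell_e,h)\le C(1+h^2)$. Let $b\to0$ and use (\ref{jump}). We find that $g_e(0,\cdot)\le C$ on $\{0<|h|<1\}$, for every edge $e$ of a period.

This trace has no part concentrated at $h=0$. To see this, let $f\in C_c^\infty(-1,1)$ and $f_r=f\chi(h/r)$. Put $\mathfrak m_r=\mathfrak m((0,r)\times(-1,1))$, which tends to $0$ with $r$. Since $\sigma|f_r'|\le C$ for $s\le r$, (\ref{geq}) gives
$$
\langle g(0),f_r\rangle=\frac1r\int_0^r\langle g(s),f_r\rangle\,ds+O(\mathfrak m_r).
$$
Write $f_r=(\int f_r)f_0+\psi'$, where $\psi\in C_c^\infty(-1,1)$ and $|\psi|\le Cr$. The average is then $O(r+\mathfrak m_r)$. So $\langle g(0),f_r\rangle\to0$. Hence $g(0,\cdot)\le C$ on $(-1,1)$, and the claim follows.

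\medskip
{\bf Step 2.} We arrange a lower bound at the other end. For large $B$, the function $\underline g=-Be^{Bs}(1+h^2)$ satisfies $\N_\nu\underline g\le0$. By (\ref{mid}) it lies below $g_e^b$ near $s=s_0$. For $s>s_0$, replace $g_e^b$ by $\max(g_e^b,\underline g)$. Do this on the edges of one period and extend by translation.

The maximum of two subsolutions is a subsolution, and the change occurs in a bounded set. The inequality (\ref{jump}) still holds for $|h|>b$. By Step 1, it now fails by at most $C$ for $|h|\le b$.

\medskip
{\bf Step 3.} We construct $\Xi\ge0$ on each strip, Lipschitz in $h$, such that for some $\gamma>0$
\be\label{barrier}
\Xi_s-\nu\sigma\Xi_{hh}-|\Xi_h|\ge0,\qquad \Xi(0,h)\ge c\ \text{ for }|h|\le b,\qquad \Xi(\ell_e,\cdot)\le Cb^\gamma .
\ee
On $(0,\ell_e/2]$ the ratio $k=\nu\sigma/s$ lies between two positive constants $k_1$ and $k_2$. Choose a smooth even convex function $\phi\ge0$, with $\phi'$ and $\phi''$ bounded, such that
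$$
k_1\phi''\ge|\phi'|+2\ \text{ on }[-2,2],\qquad \phi'(2)\ge2 .
$$
For instance, take $\cosh B\xi$ on $[-2,2]$ with $B$ large, and continue it so that $\phi''\ge0$ has compact support.

For $b\le s\le\ell_e/2$ let $\Xi=(b/s)^\gamma e^{-\gamma\phi(\xi)}$, where $\xi=h/s$. Then
$$
\Xi_s-\nu\sigma\Xi_{hh}-|\Xi_h|=\frac{\gamma\,\Xi}s\Big[-1+(|\xi|-1)|\phi'|+k\phi''-\gamma k(\phi')^2\Big].
$$
The bracket is at least $1-\gamma k_2\|\phi'\|_\infty^2$, which is positive for small $\gamma$. For $s\le b$ let $\Xi=e^{B'(s/b-1)}e^{-\gamma\phi(h/b)}$. There $\nu\sigma|\Xi_{hh}|+|\Xi_h|\le C\,\Xi/b$, so a large $B'$ suffices. For $s>\ell_e/2$ let $\Xi=(2b/\ell_e)^\gamma$. The jump at $\ell_e/2$ is upward, so (\ref{barrier}) holds.

By the triangle inequality, $\N_\nu(g^b-K\Xi)\le0$ for every $K>0$. For a large fixed $K$, the family $g^b-K\Xi$ is an $(F_*+Cb^\gamma)$-subsolution. \qed

It remains to smooth a subsolution.

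\begin{lem}\label{smooth}
If $F'\ge0$ and an $F'$-subsolution exists, then $F(P,\nu)\le F'$.
\end{lem}

\pf Fix a small $t>0$, and write $E_e(g)=\int_0^{\ell_e}\sup_h(\N_\nu g_e)_+\,ds$. Mollify $g$ in $h$ so finely that (\ref{jump}) is violated by at most $t$. Then $\N_\nu g\le0$ still holds, the $h$-derivatives are bounded, and so $g_s\le C_t$.

Continue $g_e$ beyond the strip by its end values, and mollify in $s$ on a scale $r$. By convexity, $\N_\nu g\le C_tr$ at distance more than $r$ from the ends, and $\N_\nu g\le C_t$ elsewhere. Since $g_s\le C_t$, the violation of (\ref{jump}) grows by at most $C_tr$. Take $r$ small and subtract $(F'/\mu_e+3t)(1-s/\ell_e)$ from $g_e$. We now have a smooth family with bounded $h$-derivatives, $g_s\le C_t$, and
$$
g_{e'}(0,h)\le g_e(\ell_e,h)-t,\qquad E_e(g)\le F'/\mu_e+4t .
$$

At a vertex $v$, each incoming edge and each outgoing edge bound a common quadrant. So some number $c_v$ lies strictly above both outgoing values at $h=0$ and strictly below both incoming values. For each quadrant, with incoming edge $e$ and outgoing edge $e'$, set
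$$
u(h)=\chi(h/b)c_v+(1-\chi(h/b))\,g_e(\ell_e,h).
$$
For small $b$ we have $g_{e'}(0,\cdot)\le u\le g_e(\ell_e,\cdot)$. Near each end of a strip replace $g$ by $\chi(s'/r)u+(1-\chi(s'/r))g$, where $s'$ is the distance to that end and $r$ is a new small number.

Since $g_s\le C_t$, we have $g\le u+Cr$ near an initial end and $g\ge u-Cr$ near a terminal end. So $\N_\nu g$ is bounded above in these zones, uniformly in $r$. For small $r$, $E_e$ grows by at most $t$. The family is now a profile with the first two properties of a regular one.

Finally, on the half cylinder of a cell, replace $g$ by $c'+\zeta(h)(g-c')$. Here $c'=P\cdot x'$ for a point $x'$ of the cell, chosen periodically, and $\zeta=\chi(N^{-1}\log(1+h^2))$. Since $g_h$ is bounded and $|g-c'|\le C(1+|h|)$, this increases $(\N_\nu g)_+$ by at most $C/N$. For large $N$ we obtain a regular profile with $E_e\le F'/\mu_e+6t$. \qed

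\noindent{\bf Proof of Theorem \ref{cross}}: Let $\varphi$ be a regular profile of slope $P$, and let $w_e=\max_h\N_\nu\varphi_e$. Take $\eta=1/A$, so that $\epsilon/\eta^2=Ad$. For the maximizing control, (\ref{dual}) and (\ref{lift}) give
$$
\frac\lambda A=\int\rho L_\alpha\varphi^\eta\,dx\le\int_{\{|H|\le N\eta\}}\rho\,\sigma\,(w+o(1))\,dx+O(A^{-1/2}).
$$
By Lemma \ref{time}, $\limsup\lambda\log A/A\le\max_e\mu_e\int w_e\,ds$. So the upper limit is at most $F(P,\nu)$. By Lemmas \ref{limit}--\ref{smooth}, every subsequential limit is at least $F(P,\nu)$. \qed

\section{$\bar H$ in Cellular Flows: Uniform Law}

We now join the two laws. For a closed directed path $\gamma$ in $\Gamma\subset\T^2$, let $k(\gamma)\in\mathbb Z^2$ be the displacement of its lift.

\begin{theo}\label{main}
Let the flow be cellular and nondegenerate, and let $P\ne0$. Then $F(P,\cdot)$ is positive, continuous and nonincreasing on $[0,\infty)$, and
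\be\label{ends}
F(P,0)=\max_\gamma\frac{P\cdot k(\gamma)}{\sum_{e\in\gamma}1/\mu_e},\qquad
\lim_{\nu\to\infty}\nu F(P,\nu)=\frac{\beta(P)}{c_H}.
\ee
Moreover
$$
\frac{Z(d+1/A)\,\bar H(P,A,d)}{c_H(1+Ad)\,F(P,Ad)}\to1\qquad\text{as }\ \min(A,A/d)\to\infty .
$$
In particular, for every $d_1>0$, the convergence as $A\to\infty$ is uniform in $0<d\le d_1$.
\end{theo}

\pf Let $0<\nu_m\to\nu\in[0,\infty]$. By Theorem \ref{cross}, we can choose $A_m$ so large that $\log(2+\nu_m)=o(\log A_m)$ and
$$
(1+\nu_m)\Big|\frac{\log A_m}{A_m}\,\bar H(P,A_m,\nu_m/A_m)-F(P,\nu_m)\Big|\to0 .
$$
If $\nu<\infty$, Theorem \ref{cross} applied to this sequence gives $F(P,\nu_m)\to F(P,\nu)$. If $\nu=\infty$, Theorem \ref{sat} and (\ref{Z}) give the limit in (\ref{ends}).

Let $0<\nu<\nu'$. Replacing $\varphi(s,h)$ by $\varphi(s,h\sqrt{\nu/\nu'})$ in (\ref{F}) shows that $F(P,\nu')\le F(P,\nu)$. Together with the limit at infinity, this proves positivity.

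Call the maximum in (\ref{ends}) $F_0$. It is attained on a simple cycle, and it is nonnegative because cell boundaries are closed directed paths. A regular profile has one value at $h=0$ at each vertex, and
$$
\varphi_e(\ell_e,0)-\varphi_e(0,0)\le\int_0^{\ell_e}\max_h\N_0\varphi_e\,ds .
$$
Summing along $\gamma$ gives $F(P,0)\ge F_0$.

Conversely, consider the inequalities $u_{e'}\le u_e+F_0/\mu_{e'}$ for consecutive edges, subject to $u_{e+k}=u_e+P\cdot k$. They form a finite system of difference constraints. By the definition of $F_0$ it has no negative cycle, so shortest path distances solve it. Lemma \ref{smooth} gives $F(P,0)\le F_0$.

For the last limit we may assume that $Ad\to\nu\in[0,\infty]$. If $\nu<\infty$, then $Z(d+1/A)\sim c_H(1+\nu)\log A/A$, and we use Theorem \ref{cross}. If $\nu=\infty$, then $Z(d+1/A)\sim Z(d)$, and we use Theorem \ref{sat} and (\ref{ends}). \qed

\begin{rmk}\rm
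For (\ref{model}), $\mu_e=4\pi^2$. A directed path alternates between horizontal and vertical steps of length $1/2$, with arbitrary signs. So $F(P,0)=\pi^2(|P_1|+|P_2|)$, and the inviscid law (\ref{inviscid}) persists, with its constant, whenever $d=o(1/A)$. On the other hand,
$$
\bar H(P,A,d)\sim\frac{\pi^2\beta(P)}{16\,d|\log d|}\qquad\text{for }\ 1/A\ll d\ll1 .
$$
For fixed $d$, the limit $\beta(P)/Z(d)$ is strictly decreasing in $d$. This agrees with the monotonicity in $d$ seen in the computations of \cite{LXY0}.
\end{rmk}

\begin{rmk}\rm
The only case with $A\to\infty$ left out of Theorem \ref{main} is that of bounded $A/d$, where there is no boundary layer. Then $\|DT\|_{L^2}\le C$, and (\ref{nash}) gives $\|\rho-1\|_{L^2}\le C/d$. So $\bar H=\|DT\|_{L^1}+O(1/d)$ by (\ref{dual}).
\end{rmk}

\begin{rmk}\rm
(Nondegeneracy cannot be omitted.) Let $u$ be a continuous $1$-periodic function with unbounded variation on every interval. Deform the cells of (\ref{model}) by $(x_1,x_2)\mapsto(x_1+u(x_2),x_2)$. Map each new cell conformally onto the unit disc by $f_i$, and set $H=\pm\exp(-1/(1-|f_i|^2))$ there. Koebe's estimate $1-|f_i|\le C\,\mathrm{dist}(x,\partial C_i)^{1/2}$ and Cauchy's estimates show that $H\in C^\infty(\T^2)$. We claim that $\bar H(e_1,A,d)\to\infty$ as $A\to\infty$ for each $d>0$.

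If not, $\int|DG|=\bar H$ is bounded along a sequence. After normalization, a subsequence of $G$ converges in $L^1_{\rm loc}$ to some $G_*\in BV_{\rm loc}$ with $V\cdot DG_*=0$. In each cell of the plane, $G_*=\psi_i(|f_i|)$. The function $\psi_i$ has bounded variation near $1$, since the level curves there have length at least $c$. So it has a limit $c_i$.

The function $(G_*-c_i)1_{C_i}$ lies in $BV(\R^2)$, being the limit of the truncations $(\psi_i(\min(|f_i|,t))-\psi_i(t))1_{C_i}$ as $t\to1$. Hence $\sum_ic_i1_{C_i}\in BV_{\rm loc}$. This sum increases by $1$ under translation by $e_1$, so it jumps across a piece of the graph of $u$. That contradicts the choice of $u$.
\end{rmk}

\section{Conclusions}

For nondegenerate planar cellular flows, we have found the leading term of the viscous flame speed at large amplitude for all diffusivities. The speed follows the inviscid law while $Ad\to0$. It is governed by a nonlinear boundary layer when $Ad$ is of order one. As soon as $Ad\to\infty$, with $A/d$ large, it no longer depends on $A$ to leading order and equals $\beta(P)/Z(d)$.

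We have not obtained rates of convergence, and for $0<\nu<\infty$ we know $F$ only through (\ref{F}). Degenerate flows with piecewise smooth cell boundaries and three dimensional cellular flows are not covered by our proof.

\section{Appendix: Boundary Layer Approximation of $DT$}

We first solve the linear boundary layer problem. In the variable $\theta=\int_0^s\sigma$, the equation $\Theta_s=\sigma\Theta_{hh}$ is the heat equation. By a solution we mean a profile in which each $\Theta_e$ is the heat evolution of its initial value.

\begin{lem}\label{childress}
For each $P\in\R^2$ there is a solution $\Theta$ of slope $P$ that is bounded on each strip. It is unique up to a constant. On each half cylinder it converges exponentially to a constant as $|h|\to\infty$, together with its derivatives. It satisfies (\ref{omega}) and
\be\label{heat}
\|\Theta_h(s,\cdot)\|_{L^2}^2+\|\Theta_{hh}(s,\cdot)\|_{L^1}\le C/s,\qquad |D\Theta|+|D^2\Theta|\le C/s^2 .
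\ee
\end{lem}

\pf On the half cylinder of $C_i$, a bounded solution solves the heat equation and has period $a_i$ in $\theta$. Its zeroth Fourier mode is constant. Its $k$th mode decays like $\exp(-|h|\sqrt{\pi|k|/a_i})$. This gives the exponential convergence.

Suppose $P=0$. Multiply by $\Theta$, integrate over $|h|\le N$ and sum over the edges. The end terms cancel by (\ref{junction}). Letting $N\to\infty$ gives $\Theta_h=0$, so $\Theta$ is constant. This proves uniqueness.

For existence, first impose Neumann conditions at $h=\pm N$. The initial values on the edges of one period must solve $u=\mathcal Ku+f$ in $L^2$. The operator $\mathcal K$ is the heat evolution followed by a permutation of the half intervals, and $f$ consists of the constants $P\cdot k$ coming from the translations. Thus $\mathcal K$ is compact and preserves the total integral. By the energy identity it fixes only constants.

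The total integral of $f$ is zero, because each cell boundary closes up in $\R^2$. By the Fredholm alternative there is a solution $\Theta^N$. Normalize it to vanish at the point $(\ell_e,0)$ of one strip, and let $S_N$ be its supremum norm over one period.

The Fourier expansion shows that $\Theta^N$ is within $C(1+S_N)e^{-c|h|}$ of a constant on each half cylinder. Its terminal values have Lipschitz constant at most $CS_N$. So a subsequence of $\Theta^N/(1+S_N)$ converges uniformly. If $S_N\to\infty$, the limit is a solution of slope $0$ which has norm $1$ and vanishes at a point. This contradicts uniqueness. Hence $S_N$ is bounded, and a subsequence of $\Theta^N$ converges to a solution.

On each closed half line, $\Theta_e(0,\cdot)$ is the restriction of a terminal value. So it is smooth, with exponentially decaying derivatives, apart from a jump at $h=0$. Since $\theta$ is comparable to $s^2$, the heat kernel gives (\ref{omega}) and (\ref{heat}). \qed

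The next lemma confines the energy of $T$ to $\Omega$.

\begin{lem}\label{decay}
For small $\delta$, $\|DT\|_{L^2(\T^2\setminus\Omega)}\le\delta^5\|DT\|_{L^2(\T^2)}$.
\end{lem}

\pf Fix a cell. Let $E(h)$ be the integral of $|DT|^2$ over the disc bounded by the streamline $|H|=h$ in $U$. Let $b\ge\delta$. Let $\phi_h$ be the function of $|H|$ that rises linearly from $0$ at $h$ to $1$ at $h+b$ and equals $1$ further inside.

Put $W=V\cdot DT=\epsilon\Delta T$. Since $V\cdot D\phi_h=0$, integration by parts gives
$$
\int\phi_h^2W^2=-\epsilon\int\phi_h^2\,DT\cdot DV\,DT-2\epsilon\int\phi_hW\,D\phi_h\cdot DT .
$$
Hence $\int\phi_h^2W^2\le C\delta^2E(h)$.

The flux of $DT$ through each closed streamline is zero. Let $\bar T$ be the time average of $T$ on streamlines. Testing $LT=0$ with $\phi_{h+b}T$, we get
$$
E(h+2b)\le\int\phi_{h+b}|DT|^2=-\int(T-\bar T)\,D\phi_{h+b}\cdot DT .
$$
On the support of $D\phi_{h+b}$ the period is at most $C|\log\delta|$. By the Poincar\'e inequality on streamlines, $\|T-\bar T\|_{L^2}\le C|\log\delta|\,\|W\|_{L^2}$ there. So
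$$
E(h+2b)\le C\,\frac{\delta|\log\delta|}b\,E(h).
$$
Take $b=2C\delta|\log\delta|$ and iterate $c|\log\delta|^2$ times. \qed

\begin{lem}
The estimates (\ref{linear}) hold for small $\delta$.
\end{lem}

\pf Let $r=\delta^{1/8}$. We modify $\Theta$ into a regular profile $\varphi$. If $u(h)$ is an end value of $\Theta$ at a vertex $v\in\R^2$, put $\tilde u=u+\chi(h/r)(P\cdot v-u)$. Near that end, replace $\Theta$ by
$$
\chi(s'/r)\,\tilde u+(1-\chi(s'/r))\,\Theta ,
$$
where $s'$ is the distance to the end. Then, on each half cylinder, multiply the difference from the limiting constant by $\chi(h/|\log\delta|^2)$. The last step causes errors smaller than any power of $\delta$.

By (\ref{heat}), $\|\varphi\|\le Cr^{-2}$ and $\|\Theta_s(s,\cdot)\|_{L^1}\le C$. So $\|\Theta-\tilde u\|_{L^1(dh)}\le Cr$ for $s'\le2r$. In these zones, with norms taken in $h$, it follows that
$$
\|\varphi_s\|_{L^1}+\sigma\|\varphi_{hh}\|_{L^1}+\sigma\|\varphi_h\|_{L^2}^2+\sigma\|\Theta_h\|^2_{L^2}\le C .
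$$
Therefore
$$
\iint|\varphi_s-\sigma\varphi_{hh}|\,ds\,dh+\iint\sigma|\varphi_h-\Theta_h|^2\,ds\,dh\le Cr .
$$
Let $\Psi=\varphi^\delta$. Using (\ref{coord}), (\ref{lift}) and $|\Omega|\le C\delta|\log\delta|^4$, we obtain
\be\label{approx}
\|L\Psi\|_{L^1}\le C\delta r,\qquad \delta\|D\Psi-Y\|_{L^2(\Omega)}^2\le Cr,\qquad \delta\|D\Psi\|^2_{L^2}\le C .
\ee

The function $S=T-\Psi$ is periodic. Put $X=\delta^{1/2}\|DS\|_{L^2}$. By the maximum principle, the oscillation of $T$ on $[0,1]^2$ is at most $\int_{|x|=R}|DT|$ for each $R\in[2,3]$. Integrating in $R$ and using Lemma \ref{decay}, we get
$$
\mathrm{osc}\,S\le C(1+\|DT\|_{L^1})\le C+C\delta^{1/2}|\log\delta|^2\|DT\|_{L^2}\le C|\log\delta|^2(1+X).
$$
Since $\int L\Psi=0$ and $\epsilon\|DS\|_{L^2}^2=-\int S\,L\Psi$, (\ref{approx}) gives
$$
X^2\le Cr|\log\delta|^2(1+X).
$$
So $X\le C\delta^{1/16}|\log\delta|$. With (\ref{approx}), this proves the first estimate in (\ref{linear}) and the bound $\|DT\|_{L^2}\le C\delta^{-1/2}$. The second estimate then follows from Lemma \ref{decay}. \qed

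\end{document}
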